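\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\PS}{\operatorname{P\Sigma}}
\newcommand{\Oo}{\mathrm{O}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}
{\noindent\textbf{Proof.}}
{\hfill\rule{2mm}{2mm}\medskip}

\title{Hypertrees, loop braids \\ and mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The hypertree poset is a fundamental domain for the group of pure
  symmetric outer automorphisms of a free group. We show that every
  homomorphism from this group, or from a pure loop braid group, to a
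  mapping class group of level three factors through the maps that
  forget all vertices but three. For full mapping class groups and
  subgroups of finite index, the same holds after the generators are
  raised to a power. We also show that $\ZZ/2*\ZZ/2*\ZZ/2$ is the only
  free product of three or more nontrivial groups whose automorphism
  group virtually embeds in a mapping class group.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Hypertrees entered group theory through the symmetric automorphisms of
free products \cite{mccullough,mccammond}. For a free group, the pure
symmetric automorphisms form the group $\PS_n$ of pure loop braids
\cite{mccool,goldsmith}. Chapoton \cite{chapoton} related both the
hypertree poset and the cohomology of $\PS_n$, computed in \cite{jmm},
to the operad PreLie, and his conjecture on the homology of this poset
was proved by Oger \cite{oger}. These results parallel the classical
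relations between partitions, the operad Lie and the pure braid groups.
This article asks how far the parallel extends to the groups themselves.

The main open question of this kind is whether $\PS_n$ is linear for
$n\geq 3$. It is part of Problem 15.9 of the Kourovka notebook, see
\cite{bardakov}. Braid groups are linear \cite{bigelow,krammer}, and
$\Aut(F_2)$ is linear because it is virtually a braid group modulo its
centre \cite{dfg}. For $n \geq 3$, the group $\Aut(F_n)$ is not linear
\cite{formanek,hanany}. We do not settle the linearity of $\PS_n$. We
settle the corresponding question with mapping class groups in place
of linear groups, and this rules out the route that succeeded for
$\Aut(F_2)$.

The first part of the article treats free groups. Theorem \ref{main}
states that every homomorphism to a mapping class group of level three
extends to a product of free groups of rank three, indexed by the
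triples of vertices. This covers homomorphisms to pure braid groups,
Torelli groups and right-angled Artin groups. The resulting quotient is
described explicitly, and no smaller quotient has the same property.

The second part treats arbitrary free products, whose factors may be
finite. Theorem \ref{classification} states that, from three factors
on, the example of \cite{dfg} is the only automorphism group that
virtually embeds in a mapping class group.

The closest earlier work is that of Brendle and Hamidi-Tehrani
\cite{brendle}. They show that mapping class groups contain none of the
nonlinear groups of Formanek and Procesi. This excludes $\Aut(F_n)$ for
$n\geq 3$, but no such subgroup is known in $\PS_n$. Like them, we use
the reduction theory of \cite{blm,ivanov}. The decomposition of
commuting mapping classes into components comes from \cite{blm}, see
also \cite{koberda}. The comparison of several bases of one abelian
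subgroup is in the spirit of Gersten \cite{gersten}.

\section{Hypertrees and partial conjugations}

\label{groups}

Let $I$ be a finite set with at least three elements, and let $F_I$ be
the free group on $(x_i)_{i\in I}$. For $i\neq j$, the \textbf{partial
  conjugation} $\alpha_{ij}$ sends $x_j$ to $x_i x_j x_i^{-1}$ and
fixes the other generators. These automorphisms generate a group
$\PS_I$, whose image in $\Out(F_I)$ is denoted by $\Oo_I$. By a theorem
of McCool (see the Annex), $\Oo_I$ is presented by the generators
$\alpha_{ij}$ and the relations
\begin{align}
  \alpha_{ij}\,\alpha_{ik}&=\alpha_{ik}\,\alpha_{ij}, \label{r1}\\
  \textstyle\prod_{j\neq i}\alpha_{ij}&=1, \label{r2}\\
  \alpha_{ij}\,\alpha_{kl}&=\alpha_{kl}\,\alpha_{ij}
  \qquad\text{for $i,j,k,l$ distinct.} \label{r3}
\end{align}

Each of these relations can be read on a hypertree. Removing a vertex
$i$ from a hypertree on $I$ cuts $I\setminus\{i\}$ into branches $J$.
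As $i$ and $J$ vary, the products $\prod_{j\in J}\alpha_{ij}$ generate
an abelian subgroup of $\Oo_I$. These subgroups are the vertex
stabilisers in the fundamental domain of the complex of McCullough and
Miller \cite{mccullough,mccammond}. The star with centre $i$ gives the
\textbf{star subgroup} $T_i$, generated by the $\alpha_{ij}$ for
$j\neq i$, and accounts for (\ref{r1}) and (\ref{r2}). Relation
(\ref{r3}) comes from the hypertree with edges $\{i,j\}$, $\{k,l\}$
and $I\setminus\{j,l\}$.

When $\tau$ has three elements, there is no relation (\ref{r3}), and
$\Oo_\tau$ is free of rank three. For such a subset $\tau$ of $I$,
killing the generators of $F_I$ outside $\tau$ defines the
\textbf{forgetful map} $\pi_\tau:\Oo_I\to\Oo_\tau$. It sends
$\alpha_{ij}$ to $\alpha_{ij}$ if $i,j\in\tau$, and to $1$ otherwise.
Together these maps give
\begin{equation}
  \pi:\Oo_I\longrightarrow\prod_{\tau\subset I,\ |\tau|=3}\Oo_\tau .
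\end{equation}
The presentation also shows that, for $k\geq1$, there is a
\textbf{power map} $\mu_k:\Oo_I\to\Oo_I$ sending each $\alpha_{ij}$ to
$\alpha_{ij}^k$.

Write $\PS_n$ for $\PS_{\{1,\dots,n\}}$, and let $I=\{0,\dots,n\}$.
Extending automorphisms by $x_0\mapsto x_0$ defines a map
$s:\PS_n\to\Oo_I$. It has a left inverse $r$, given by
\begin{equation}
  \label{retraction}
  r(\alpha_{ij})=\alpha_{ij},\qquad
  r(\alpha_{i0})=\Big(\prod_{j\geq1,\ j\neq i}\alpha_{ij}\Big)^{-1},\qquad
  r(\alpha_{0j})=1
\end{equation}
for $i,j\geq1$. Indeed $r(\alpha_{k0})$ is the inner automorphism
defined by $x_k^{-1}$. It commutes with every automorphism that fixes
$x_k$, so the relations are respected. We identify $\PS_n$ with its
image under $s$, which is stable under $\mu_k$. The \textbf{loop braid
  group} is the semidirect product of $\PS_n$ by the symmetric group.

\begin{lemma}
  \label{brunnian}
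  Suppose that $I$ contains $0,1,2,3$, and let
  $\beta=[[\alpha_{10},\alpha_{20}],\alpha_{30}]$. Then $\pi(\beta)=1$,
  and $\mu_k(\beta)\neq1$ for all $k\geq 1$. If $I=\{0,\dots,n\}$, then
  $\beta$ belongs to $\PS_n$.
\end{lemma}

\begin{proof}
  A triple $\tau$ omits one of $0,1,2,3$, so $\pi_\tau$ kills one of
  the three letters of $\beta$, and hence kills $\beta$. The element
  $\mu_k(\beta)$ is represented by an automorphism that fixes $x_1$ and
  $x_2$ and conjugates $x_0$ by a nontrivial word in $x_1,x_2,x_3$.
  Such an automorphism is not inner. The last assertion follows from
  (\ref{r2}).
\end{proof}

\section{Commuting mapping classes}

\subsection{Reminders on reduction theory}

Let $S$ be a connected oriented surface of finite type, without
boundary and of negative Euler characteristic. Let $\Mod(S)$ be its
mapping class group. The \textbf{level three} subgroup $\Mod_3(S)$
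consists of the classes that fix the punctures and act trivially on
$H_1(S,\ZZ/3)$. It has finite index. Nothing is lost by excluding
boundary components, since gluing a twice punctured disc to each of
them embeds the mapping class group in one of the groups $\Mod(S)$.

Fix a complete hyperbolic metric of finite area on $S$. A curve will be
a simple closed geodesic, and a multicurve a possibly empty set of
disjoint curves. A \textbf{domain} is a connected component $X$ of the
complement of a multicurve. It is regarded as a punctured surface, and
its boundary curves form a multicurve $\partial X$. A \textbf{piece} is
a domain or a curve. For a curve $X$ we put $\partial X=\{X\}$.

The classes supported in a domain $X$ restrict onto the group of
mapping classes of $X$ that fix all its punctures, when we keep only
those that fix the punctures of $S$. The kernel of this restriction is
central, and is generated by the Dehn twists about $\partial X$. A class
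supported on a curve is a power of the twist about it. Classes supported
on disjoint pieces commute. See \cite[Chap.~3]{primer}.

We use the following results from \cite{blm} and
\cite[Chap.~1--8]{ivanov}.
\begin{enumerate}
\item[(a)] An element of $\Mod_3(S)$ that preserves a multicurve fixes
  each of its curves, each complementary domain and each puncture of
  these domains. If it restricts trivially to all these domains, it is
  a product of twists about the multicurve. For a domain $X$, the
  restrictions to $X$ of the elements of $\Mod_3(S)$ that preserve $X$
  form a torsion-free group $R_X$.
\item[(b)] Every subgroup $K$ of $\Mod_3(S)$ preserves a canonical
  multicurve $\sigma(K)$. For each complementary domain $X$, the
  restriction $K_X\subset R_X$ is trivial or contains a pseudo-Anosov
  class.
\item[(c)] The centraliser of a pseudo-Anosov class is virtually
  cyclic. If a group of mapping classes contains a pseudo-Anosov class,
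  so does each of its infinite normal subgroups.
\item[(d)] For $x\in\Mod_3(S)$, the multicurve $\sigma(x)$ consists of
  the curves fixed by $x$ that cross no curve fixed by $x$. If $x$
  preserves a domain $X$ and is pseudo-Anosov on it, then no curve fixed
  by $x$ meets $X$, and so $\partial X\subset\sigma(x)$. If $x$ is the
  identity on the domains adjacent to a curve $\gamma$ and twists
  nontrivially about $\gamma$, then $\gamma\in\sigma(x)$.
\end{enumerate}
A torsion-free virtually cyclic group is cyclic. By (a) and (c), the
centraliser in $R_X$ of a pseudo-Anosov class is therefore infinite
cyclic.

Say that $x\in\Mod_3(S)$ is \textbf{active} on a piece $X$ in two cases:
when $X$ is a curve of $\sigma(x)$, and when $X$ is a domain preserved
by $x$ on which $x$ is pseudo-Anosov. In both cases
$\partial X\subset\sigma(x)$.

\begin{lemma}
  \label{pieces}
  Let $x$ be active on $X$, and let $x'$ be active on $X'$. If $x$ fixes
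  the curves of $\partial X'$ and $x'$ fixes those of $\partial X$, then
  $X$ and $X'$ are equal or disjoint.
\end{lemma}

\begin{proof}
  If both pieces are curves, they do not cross, by (d). If $X$ is a
  domain, then $\partial X'$ does not meet it, again by (d). This
  settles the case of a domain and a curve. If both are domains, each is
  connected and avoids the boundary of the other. So if they meet, each
  is contained in the other.
\end{proof}

\begin{lemma}
  \label{product}
  Let $P$ and $Q$ be nontrivial subgroups of $R_X$ that commute with each
  other. If $PQ$ contains a pseudo-Anosov class, then $P$ and $Q$ are
  cyclic.
\end{lemma}

\begin{proof}
  The group $P$ is infinite and normal in $PQ$. By (c) it contains a
  pseudo-Anosov class, and $Q$ lies in the cyclic centraliser of this
  class. The argument is symmetric in $P$ and $Q$.
\end{proof}

\subsection{Components of an abelian subgroup}

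Let $K$ be an abelian subgroup of $\Mod_3(S)$, and let $X$ be a domain of
the complement of $\sigma(K)$. If $K_X$ is nontrivial, then it is
infinite cyclic, generated by a pseudo-Anosov class. Choose a class $u_X$
supported in $X$ that restricts to this generator. The
\textbf{components} of $K$ are these classes $u_X$ together with the Dehn
twists about the curves of $\sigma(K)$.

The components form a basis of a free abelian group, and this group
contains $K$ by (a). So every $x\in K$ has a well-defined
\textbf{exponent} on each component, and this exponent is a homomorphism
$K\to\ZZ$. By (d), the element $x$ is active on the support of every
component on which its exponent is nonzero.

\begin{proposition}
  \label{components}
  Let $K$ and $K'$ be abelian subgroups of $\Mod_3(S)$, with components
  $u$ and $u'$. Suppose that $x\in K$ has a nonzero exponent on $u$, that
  $x'\in K'$ has a nonzero exponent on $u'$, and that $x$ and $x'$
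  commute. Then $u$ and $u'$ commute.
\end{proposition}

\begin{proof}
  Let $X$ and $X'$ be the supports of $u$ and $u'$. Since $x'$ commutes
  with $x$, it preserves $\sigma(x)$. By (a) it fixes the curves of
  $\partial X$. In the same way $x$ fixes the curves of $\partial X'$. By
  Lemma \ref{pieces}, the supports are equal or disjoint. The only case
  that needs an argument is that of a domain $X=X'$.

  Let $v,v'\in R_X$ be the restrictions of $u,u'$. The restrictions of
  $x$ and $x'$ are nonzero powers $v^a$ and $v'^{\,b}$, and they commute.
  The centraliser of $v^a$ in $R_X$ is cyclic and contains $v$ and
  $v'^{\,b}$, so these two elements commute. The centraliser of
  $v'^{\,b}$ then contains $v$ and $v'$, so $\langle v,v'\rangle$ is
  cyclic. Thus $\langle u,u'\rangle$ is a central extension of a cyclic
  group, and is abelian.
\end{proof}

\section{Computation of the homomorphisms}

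\subsection{Factorisation through triples}

\begin{theorem}
  \label{main}
  For every homomorphism $f:\Oo_I\to\Mod_3(S)$, there is a homomorphism
  \begin{equation}
    g:\prod_{|\tau|=3}\Oo_\tau\longrightarrow\Mod(S)
  \end{equation}
  such that $f=g\circ\pi$.
\end{theorem}

\begin{proof}
  For each $i$, the group $f(T_i)$ is abelian. Let $U_i$ be the set of its
  components on which some element of $f(T_i)$ has a nonzero exponent. Let
  $U$ be the disjoint union of the $U_i$. We can write
  \begin{equation}
    f(\alpha_{ij})=\prod_{u\in U_i}u^{w_u(j)},
  \end{equation}
  where each $w_u:I\setminus\{i\}\to\ZZ$ is a nonzero function. By
  (\ref{r2}), the values of $w_u$ add up to zero. Hence the set
  \begin{equation}
    H(u)=\{j\mid w_u(j)\neq0\}
  \end{equation}
  has at least two elements. Put $V(u)=\{i\}\cup H(u)$.

  We claim that if $u\in U_i$ and $u'\in U_k$ do not commute, then $V(u)$
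  and $V(u')$ are the same set, with three elements. First $i\neq k$,
  because the components of one abelian group commute. The sets
  $H(u)\setminus\{k\}$ and $H(u')\setminus\{i\}$ are not empty. Take $j$
  in the first and $l$ in the second. If $j\neq l$, then $i,j,k,l$ are
  distinct, and $f(\alpha_{ij})$ commutes with $f(\alpha_{kl})$ by
  (\ref{r3}). Proposition \ref{components} would then make $u$ and $u'$
  commute. So $j=l$ for every such choice, and the two sets are the same
  singleton $\{j\}$. It follows that $H(u)=\{j,k\}$ and $H(u')=\{j,i\}$,
  which proves the claim.

  In particular, if $|V(u)|\geq4$, then $u$ commutes with every element
  of $U$.

  For $u\in U_i$, choose a decomposition
  \begin{equation}
    w_u=\sum_{\tau\ni i}w_{u,\tau},
  \end{equation}
  where $w_{u,\tau}$ is an integer function supported on
  $\tau\setminus\{i\}$ whose values add up to zero. This is possible
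  because the differences of two basis vectors generate the lattice of
  vectors with sum zero. When $|V(u)|=3$, we take the decomposition whose
  only nonzero term is indexed by $\tau=V(u)$.

  For distinct $i,j$ in a triple $\tau$, put
  \begin{equation}
    g_\tau(\alpha_{ij})=\prod_{u\in U_i}u^{w_{u,\tau}(j)}.
  \end{equation}
  These elements satisfy the relations (\ref{r1}) and (\ref{r2}) of
  $\Oo_\tau$, which has no other relation. So $g_\tau$ is a homomorphism.

  Let $u$ occur in $g_\tau$ and $u'$ in $g_{\tau'}$, with
  $\tau\neq\tau'$. Either one of $V(u),V(u')$ has at least four elements,
  or $V(u)=\tau$ and $V(u')=\tau'$. In both cases $u$ and $u'$ commute, by
  the claim. The maps $g_\tau$ therefore define a homomorphism $g$ on the
  product. Finally,
  \begin{equation}
    g\circ\pi(\alpha_{ij})
    =\prod_{u\in U_i}\ \prod_{\tau\ni i,j}u^{w_{u,\tau}(j)}
    =f(\alpha_{ij}).
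  \end{equation}
\end{proof}

\begin{corollary}
  \label{virtual}
  Let $G$ be $\Oo_I$ or $\PS_n$, let $\Gamma$ be a subgroup of finite
  index in $G$, and let $f:\Gamma\to\Mod(S)$ be a homomorphism. There are
  an integer $k\geq1$ with $\mu_k(G)\subset\Gamma$ and a homomorphism
  $g:\prod_\tau\Oo_\tau\to\Mod(S)$ such that
  \begin{equation}
    f\circ\mu_k=g\circ\pi\quad\text{on } G.
  \end{equation}
  If $\Gamma=G$ and $f$ takes values in $\Mod_3(S)$, one can take $k=1$.
\end{corollary}

\begin{proof}
  The subgroup $f^{-1}(\Mod_3(S))$ has finite index in $G$. Choose $k$ so
  that it contains the $k$-th powers of the generators of $G$. Apply
  Theorem \ref{main} to $f\circ\mu_k$ when $G=\Oo_I$, and to
  $f\circ\mu_k\circ r$ when $G=\PS_n$.
\end{proof}

\begin{corollary}
  \label{embedding}
  The loop braid group on $n$ loops virtually embeds in a mapping class
  group if and only if $n\leq2$. The group $\Oo_I$ does so if and only if
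  $|I|=3$.
\end{corollary}

\begin{proof}
  Suppose that $n\geq3$, or that $|I|\geq4$. In the notation of Corollary
  \ref{virtual}, the map $f$ kills $\mu_k(\beta)$, which is nontrivial by
  Lemma \ref{brunnian}. In the remaining cases the groups are virtually
  free.
\end{proof}

\subsection{The universal quotient}

The image of $\pi$ has a simple description. Let $N=|I|$.

\begin{proposition}
  \label{image}
  The image of $\pi$ is the kernel of a surjective homomorphism
  \begin{equation}
    \prod_{|\tau|=3}\Oo_\tau\simeq (F_3)^{\binom{N}{3}}
    \longrightarrow\ZZ^{\,N\binom{N-2}{2}}.
  \end{equation}
  The kernel of $\pi$ is the intersection of the kernels of all
  homomorphisms from $\Oo_I$ to the groups $\Mod_3(S)$.
\end{proposition}

\begin{proof}
  Let $\tau=\{i,j,k\}$. Every $\pi_{\tau'}$ with $\tau'\neq\tau$ kills the
  commutator $[\alpha_{ij},\alpha_{kj}]$. The three commutators obtained
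  by varying $j$ in $\tau$ normally generate the derived subgroup of
  $\Oo_\tau$, and $\pi_\tau$ is onto. So the image of $\pi$ contains the
  derived subgroup of the product.

  The abelianisation of the product has one basis vector for each pair
  $i\in\tau$. For fixed $i$, these vectors are indexed by the edges of the
  complete graph on $I\setminus\{i\}$. Once the edges are oriented, the
  image of $\alpha_{ij}$ is the coboundary of the vertex $j$. The cokernel
  is therefore the sum over $i$ of the first cohomology groups of these
  graphs. Each of them is free of rank $\binom{N-2}{2}$.

  The pure braid group on three strands contains a free group of rank
  three. Using disjoint discs, one embeds $\prod_\tau\Oo_\tau$ in the pure
  mapping class group of a punctured sphere, which acts trivially on
  homology. So some homomorphism to a group $\Mod_3(S)$ has kernel exactly
  $\ker\pi$. Theorem \ref{main} gives the other inclusion.
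\end{proof}

Pure braid groups and Torelli groups embed in groups of the form
$\Mod_3(S)$. So do right-angled Artin groups, since they embed in pure
braid groups \cite{kim}. Every homomorphism from $\Oo_I$ or $\PS_n$ to
one of these groups thus kills $\ker\pi$.

Recall that the Artin representation embeds the pure braid group $P_n$ in
$\PS_n$. A pure braid is \textbf{Brunnian} if it becomes trivial when any
one strand is removed. Nontrivial Brunnian braids exist for every
$n\geq2$.

\begin{corollary}
  For $n\geq4$, every homomorphism $\PS_n\to\Mod_3(S)$ kills the Brunnian
  braids of $P_n$. In particular $P_n$ is not a retract of $\PS_n$.
\end{corollary}

\begin{proof}
  Each triple $\tau$ omits some $m\in\{1,\dots,n\}$. On $P_n$, the map
  $\pi_\tau$ factors through the removal of the strand $m$. So Brunnian
  braids lie in $\ker\pi$, and Corollary \ref{virtual} applies with $k=1$.
\end{proof}

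\textbf{Remark:} The wicket group, a subgroup of the braid group on $2n$
strands, maps onto the fundamental group of the space of $n$ unlinked
rings, which contains $\PS_n$ with finite index \cite{hatcher}. By
Corollary \ref{embedding}, this surjection has no section over a subgroup
of finite index when $n\geq3$. In the same way, for $N\geq4$, the map from
the handlebody group of genus $N$ onto $\Out(F_I)$ has no section over a
subgroup of finite index of $\Oo_I$. The corresponding statement for the
whole of $\Out(F_I)$ can be found in \cite{hensel}.

\section{Automorphisms of free products}

When the factors of a free product are finite, the star subgroups are
finite too, and the preceding argument gives nothing. We use nonabelian
commuting subgroups instead.

\subsection{Two factorisations of one homomorphism}

Write $A'$ for the derived subgroup of a group $A$, and $A''$ for the
derived subgroup of $A'$.

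\begin{proposition}
  \label{two}
  Let $\delta:A\to\Mod_3(S)$ be a homomorphism. For $t=1,2$, suppose that
  \begin{equation}
    \delta(a)=\phi_t(a)\,\psi_t(a)\qquad\text{for all } a\in A,
  \end{equation}
  where $\phi_t,\psi_t:A\to\Mod_3(S)$ are homomorphisms whose images
  commute with each other. Then $\phi_1(a)$ commutes with $\phi_2(a)$ for
  every $a\in A''$.
\end{proposition}

\begin{proof}
  Let $K_t=\phi_t(A)\psi_t(A)$. Among the domains of the complement of
  $\sigma(K_t)$, let $\mathcal{X}_t$ be the set of those on which the
  restriction of $\phi_t(A)$ is not abelian. For $X\in\mathcal{X}_t$, the
  restriction of $\psi_t(A)$ to $X$ is trivial, by (b) and Lemma
  \ref{product}. So $\delta$ and $\phi_t$ have the same restriction to
  $X$, and some element of $\delta(A)$ is active on $X$.

  For $a\in A'$, the class $\phi_t(a)$ restricts trivially to the domains
  outside $\mathcal{X}_t$. It is therefore a product of twists about
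  $\sigma(K_t)$ and of classes supported in the domains of
  $\mathcal{X}_t$. These twists commute with all such products, so they
  disappear from commutators. Hence, for $a\in A''$,
  \begin{equation}
    \phi_t(a)=\prod_{X\in\mathcal{X}_t}p_{t,X},
  \end{equation}
  where $p_{t,X}$ is supported in $X$ and has the same restriction to $X$
  as $\delta(a)$.

  Let $X_1\in\mathcal{X}_1$ and $X_2\in\mathcal{X}_2$. The group
  $\delta(A)$ lies in both $K_1$ and $K_2$, so it fixes the curves of
  $\partial X_1$ and of $\partial X_2$. It contains an element active on
  $X_1$ and an element active on $X_2$. By Lemma \ref{pieces}, the two
  domains are equal or disjoint. If they are disjoint, $p_{1,X_1}$ and
  $p_{2,X_2}$ commute. If they are equal, these two classes have the same
  restriction. They then differ by twists about the boundary, and again
  they commute.
\end{proof}

\subsection{Classification}

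Let $G=A*B$. For $g\in G$, let $\iota_g$ be the inner automorphism
$x\mapsto gxg^{-1}$. For $a\in A$, let $\rho_a$ be the automorphism that
fixes $A$ pointwise and sends $b\in B$ to $a^{-1}ba$. The map
$a\mapsto\rho_a$ is a homomorphism. Let $\mathrm{Tw}(A,B)$ be the subgroup
of $\Aut(G)$ generated by the inner automorphisms and the $\rho_a$.

\begin{theorem}
  \label{twist}
  Suppose that $A$ contains a nonabelian free group and that $B\neq1$. Let
  $\Gamma$ be a subgroup of finite index in $\mathrm{Tw}(A,B)$. Then every
  homomorphism $f:\Gamma\to\Mod(S)$ kills a nontrivial inner automorphism.
\end{theorem}

\begin{proof}
  After shrinking $\Gamma$, we may assume that it is normal in
  $\mathrm{Tw}(A,B)$ and that $f(\Gamma)\subset\Mod_3(S)$. Choose a
  nonabelian free subgroup $A_0$ of $A$ such that $\iota_a$ and $\rho_a$
  belong to $\Gamma$ for all $a\in A_0$. Choose $b\neq1$ in $B$.

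  The automorphisms $\rho_a$ fix $A$ pointwise, so they commute with
  $\iota_c$ for all $c\in A$. The product $\iota_a\rho_a$ fixes $B$
  pointwise, so it commutes with $\iota_b$. This gives
  \begin{equation}
    \iota_a\,\rho_a=\iota_{bab^{-1}}\ (\iota_b\,\rho_a\,\iota_b^{-1}).
  \end{equation}
  For $a\in A_0$, the four factors lie in $\Gamma$, because $\Gamma$ is
  normal. Applying $f$, we obtain two factorisations of one homomorphism
  $A_0\to\Mod_3(S)$, as in Proposition \ref{two}. So for $a\in A_0''$, the
  map $f$ kills the inner automorphism defined by $[a,bab^{-1}]$.

  The group $A_0''$ is nontrivial. For $a\neq1$, the commutator
  $[a,bab^{-1}]$ is a nonempty reduced word in $A*B$. As $G$ has trivial
  centre, the inner automorphism that it defines is nontrivial.
\end{proof}

Let $W_n$ be the free product of $n$ groups of order two.

\begin{theorem}
  \label{classification}
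  Let $G$ be a free product of $n$ nontrivial groups.
  \begin{enumerate}
  \item If $n\geq3$, then $\Aut(G)$ virtually embeds in a mapping class
    group if and only if $G\simeq W_3$.
  \item If $n\geq4$ and $G\not\simeq W_4$, then $\Out(G)$ does not
    virtually embed in any mapping class group.
  \end{enumerate}
\end{theorem}

\begin{proof}
  A free product of two nontrivial groups contains a nonabelian free group
  unless both have order two. So if $n\geq3$ and $G\not\simeq W_3$, we can
  group the factors as $G=A*B$ in such a way that Theorem \ref{twist}
  applies. Conversely, $\Aut(W_3)$ is isomorphic to $\Aut(F_2)$, see
  \cite{prw}. The latter has a subgroup of index two isomorphic to the
  pure mapping class group of the twice punctured torus. This proves the
  first statement.

  Under the hypotheses of the second, write $G=H*C$, where $C$ is one of
  the factors and $H\not\simeq W_3$. Extension by the identity of $C$ maps
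  $\Aut(H)$ to $\Out(G)$. If the extension of an automorphism is
  $\iota_g$, then $g$ normalises both $H$ and $C$, so that
  $g\in H\cap C=1$. This map is therefore injective, and the first
  statement applies to $H$.
\end{proof}

\textbf{Remark:} The proof uses only inner automorphisms and partial
conjugations. It thus applies to the groups for which the hypertree poset
is a fundamental domain, whatever the factors. The method says nothing
about $\Out(W_4)$, because any two of the four factors generate a
virtually cyclic group.

\section{Annex}

We derive here the presentation of $\Oo_I$ used in Section \ref{groups}.

McCool \cite{mccool} proved that $\PS_I$ is presented by the generators
$\alpha_{ij}$, the relations (\ref{r1}) and (\ref{r3}), and the relations
\begin{equation}
  \label{r4}
  [\alpha_{ij}\,\alpha_{ik},\ \alpha_{jk}]=1
  \qquad\text{for $i,j,k$ distinct.}
\end{equation}
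The inner automorphism defined by $x_i$ is $\prod_{j\neq i}\alpha_{ij}$.
So one obtains a presentation of $\Oo_I$ by adding the relations
(\ref{r2}). By (\ref{r1}) and (\ref{r2}),
\begin{equation}
  \alpha_{ij}\,\alpha_{ik}=\prod_{l\notin\{i,j,k\}}\alpha_{il}^{-1}.
\end{equation}
Each factor on the right commutes with $\alpha_{jk}$ by (\ref{r3}). The
relations (\ref{r4}) are therefore redundant.

\end{document}
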